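\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\title{\textbf{Convergent Closure of the Hierarchy Bloch Equations in Canonical and Grand Canonical Ensembles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei and Sun derived a hierarchy of Bloch equations for thermal reduced density operators and left open how to solve it. For fermions we give a finite closure and prove that it converges. Cumulants above a certain order are set to zero, and this order is halved at regular intervals of inverse temperature. As long as the cumulants of the Gibbs state stay summable, accuracy $\epsilon$ is reached at order $O(\log 1/\epsilon)$, independently of the size of the system and with no smallness condition on the coupling. We prove the summability at high temperature in both ensembles. In the grand canonical ensemble we prove it at any temperature for weak interactions, and at any temperature and coupling for finite-range chains such as the Hubbard chain. We also show that $N$-representability cannot replace a closure. The order it requires is proportional to the size of the system, and at high temperature we determine this order up to constant factors.
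\\ \\
\underline{PACS} 05.30.-d; 05.30.Fk; 71.10.Fd
\end{abstract}

\section{Introduction}

The equilibrium properties of identical particles with a one-body Hamiltonian $h$ and a pair interaction $g$ are fixed by the partition function and the two-particle reduced density operator. Both come from the Gibbs operator $D=e^{-\beta H}$, which obeys the Bloch equation $-\partial_\beta D=HD$. By contracting this equation, Wei and Sun \cite{ws} obtained the hierarchy
\begin{align}
-\partial_\beta D^p={}&H_pD^p+(p+1)\Tr_{p+1}\Big[\Big(h(p+1)+\sum_{i\le p}g(i,p+1)\Big)D^{p+1}\Big]\nonumber\\
&+\binom{p+2}{2}\Tr_{p+1,p+2}\big[g(p+1,p+2)D^{p+2}\big].\label{hier}
\end{align}
Here $H_p$ is the $p$-particle Hamiltonian, and the contraction from $N$ to $p$ particles carries the weight $\binom Np$. With this normalization the two ensembles obey the same equations and differ in their initial values. No low-order set of the equations is closed. Wei and Sun suggested replacing the higher operators by Grassmann products of $D^1$, but gave no error estimate.

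At zero temperature there are two classical answers to the corresponding problem. Nakatsuji's theorem \cite{nak} says that the two-particle contracted Schr\"odinger equation and $N$-representability imply the full equation. In computations, the higher operators are instead reconstructed by neglecting their cumulants \cite{val,ny,maz}. Thermal schemes of the second kind have also been developed \cite{smm,hhs,nb}, and that of Nooijen and Bao is the closest to ours. We know of no proof that such a closure of (\ref{hier}) converges uniformly in the size of the system. For real time, Lukkarinen and Pirnes \cite{lp} recently wrote down the truncation error of the cumulant hierarchy and left its control open. Rigorous methods for Gibbs states do exist, including extrapolation in zero-free regions \cite{hms}, weak-coupling expansions \cite{chen}, algorithms for chains \cite{ks} and semidefinite relaxations \cite{ffs}. They do not provide a closure of (\ref{hier}).

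We treat both answers at positive temperature, for fermions in a finite basis. Our main result, Theorem 1, is a closure whose error is exponentially small in its order and uniform in the size of the system. Its only hypothesis is summability of the cumulants, which Theorems 2 and 4 establish in three regimes. Theorem 3 gives the order at which $N$-representability alone determines the Gibbs state. Two ideas in the proof of Theorem 1 are borrowed. Norms with a shrinking radius come from the Cauchy--Kovalevskaya theorem \cite{nis} and the majorant method \cite{bk}. Geometrically decreasing truncation orders appear in Henrici's algorithm for analytic continuation \cite{hen}.

Section 2 constructs the closure and treats the canonical ensemble. Section 3 turns to the grand canonical ensemble. Section 4 collects the conclusions and the questions that remain.

\section{Closure of the Bloch Hierarchy in Canonical Ensemble}

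Consider $N$ fermions in $M$ orbitals, $0<N<M$. We regard $D$ as an operator on Fock space that vanishes outside the $N$-particle sector. Put $\gamma_{2j-1}=a_j+a_j^\dagger$ and $\gamma_{2j}=i(a_j^\dagger-a_j)$, and let $\gamma_S$ be the ordered product over $S\subset\{1,\dots,2M\}$. Up to a constant, which we drop,
\begin{equation}
H=\sum_{|X|=2,4}v_X\gamma_X,\qquad J:=\max_a\sum_{X\ni a}|v_X|.
\end{equation}
Thus $J$ is an energy per orbital, and $\sum_X|v_X|\le MJ$. We write $t\in[0,\beta]$ for the running inverse temperature and a dot for $d/dt$. We use the Hermitian part of (\ref{hier}), that is, the contractions of $-\dot D=\frac12\{H,D\}$.

\medskip\noindent\emph{The cumulant equation.}
Take Grassmann variables $\theta_a$ anticommuting with the $\gamma_a$, with left derivatives $\partial_a$, and define
\begin{equation}
F=\sum_S\Tr(\gamma_S^\dagger D)\,\theta_S
=e^{\frac12\sum_j\xi_j\eta_j}\,\Tr\big(D\,e^{\sum_j\xi_ja_j^\dagger}e^{\sum_j\eta_ja_j}\big),\qquad W=\ln F,
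\end{equation}
where $\xi_j=\theta_{2j-1}+i\theta_{2j}$ and $\eta_j=\theta_{2j-1}-i\theta_{2j}$. The last trace generates the matrix elements of the $D^p$. Hence the constant term is $W_\emptyset=\ln Z$, and the part of $W$ of degree $2p$ is the $p$-particle cumulant, with a fixed shift for $p=1$.

For even $D$ and even $|X|$, multiplying $D$ by $\gamma_X$ on the left acts on $F$ as $\prod_{a\in X}(\theta_a+\partial_a)$. On the right it acts as $\prod_{a\in X}(\theta_a-\partial_a)$. Since $e^{-W}\partial_ae^W=\partial_a+(\partial_aW)$, the Bloch equation becomes $\dot W+Q(W)=0$, where
\begin{equation}
Q(W)=\frac12\sum_{\sigma=\pm1}\sum_Xv_X\Big(\prod_{a\in X}\Theta_a\Big)1,\qquad
\Theta_a=\theta_a+\sigma\partial_a+\sigma(\partial_aW).
\end{equation}
Let $P_p$ delete all monomials of degree above $2p$. These monomials span an ideal, so the hierarchy equations of orders $0,\dots,p$ are equivalent to
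\begin{equation}
P_p\big(\dot W+Q(W)\big)=0.\label{ord}
\end{equation}
The \emph{closure of order $p$} is (\ref{ord}) together with $W=P_pW$. It is a finite system of polynomial differential equations. For $p=1$ it uses the Grassmann products of \cite{ws}, and for $p=M$ it is exact.

\medskip\noindent\emph{Estimates on $Q$.}
For $G=\sum_SG_S\theta_S$ and $\rho>0$, set
\begin{equation}
|G|_\rho=\sum_S|G_S|\rho^{|S|},\qquad |G|'_\rho=\frac{d|G|_\rho}{d\rho}=\sum_a|\partial_aG|_\rho,\qquad \|G\|_\rho=\max_a|\partial_aG|_\rho .
\end{equation}
The norm $|\cdot|_\rho$ is submultiplicative, and $|\partial_aG|_\rho\le|G|_\rho/\rho$. None of the three quantities is increased by $P_p$. The seminorm $\|W\|_\rho$ sums the cumulants that contain a given index, so it can stay bounded as $M\to\infty$.

Let $W$ and $\hat W$ be even, put $\Delta=\hat W-W$, and suppose
\[
\rho+\rho^{-1}+\max(\|W\|_\rho,\|\hat W\|_\rho)\le Y.
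\]
Then each $\Theta_a$ has operator norm at most $Y$. We have $\partial_b1=0$ and $\{\partial_b,\Theta_a\}=\delta_{ab}+\sigma(\partial_b\partial_aW)$. So $\partial_b\prod_{a\in X}\Theta_a1$ is a signed sum of $|X|$ products, each with one factor $\Theta_a$ replaced by this anticommutator. Also $\sum_X|v_X|\sum_{a\in X}f(a)\le J\sum_af(a)$ for $f\ge0$. If $d\in\{2,4\}$ is the largest degree in $H$, it follows that
\begin{equation}
|\partial_bQ(W)|_\rho\le JY^{d-1}\big(1+|\partial_bW|'_\rho\big).\label{Q1}
\end{equation}
Now replace $W$ by $\hat W$ in one factor at a time, taking the anticommutator last. This gives
\begin{equation}
|\partial_b(Q(\hat W)-Q(W))|_\rho\le JY^{d-1}|\partial_b\Delta|'_\rho+(d-1)JY^{d-2}\big(1+|\partial_bW|'_\rho\big)\|\Delta\|_\rho .\label{Q2}
\end{equation}
For the constant terms, the same reasoning gives
\begin{equation}
|Q(W)_\emptyset|\le MJY^4,\qquad |Q(\hat W)_\emptyset-Q(W)_\emptyset|\le4MJY^3\|\Delta\|_\rho.\label{Q3}
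\end{equation}
Although $Q$ contains four Grassmann derivatives, these bounds cost only one derivative in $\rho$. That loss can be absorbed by letting $\rho$ decrease.

\medskip\noindent\emph{The descending closure.}
Let $r\le1$ and $B\ge1$. We say that the cumulants are \emph{summable} if
\begin{equation}
\|W(t)\|_r\le B\qquad\text{for }0\le t\le\beta.\label{sum}
\end{equation}
Choose a final order $p$ with $4^{p-1}\ge B$, and put
\begin{equation}
Y=B+2+\frac4r,\quad \delta=\frac{r}{4JY^3},\quad n=\lceil\beta/\delta\rceil,\quad p_j=2^{\,n-j}(p+1)-1.\label{par}
\end{equation}
Thus $p_j=2p_{j+1}+1$ and $p_n=p$. Start from $\hat W(0)=P_{p_1}W(0)$. On the $j$th interval of length $\delta$, solve the closure of order $p_j$. At its end, apply $P_{p_{j+1}}$ and continue. We call $\hat W$ the \emph{descending closure}. It uses only $H$, the initial cumulants and the numbers (\ref{par}).

To estimate its error, let $W$ be any $C^1$ solution of (\ref{ord}) at order $p_1$ that satisfies (\ref{sum}). On the $j$th interval, which starts at $t_j=(j-1)\delta$, set
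\[
\rho(t)=\tfrac r2-JY^3(t-t_j)\in[\tfrac r4,\tfrac r2],\qquad \tau_j=B\,2^{-2p_j-1},
\]
and split $\Delta=E-T$ with $E=\hat W-P_{p_j}W$ and $T=(1-P_{p_j})W$.

The polynomial $\partial_bT$ has no terms of degree below $2p_j+1$, and $m(\rho/r)^{m-1}$ is nonincreasing in $m\ge1$. Hence (\ref{sum}) gives
\[
\|T\|_\rho\le\tau_j,\qquad |\partial_bT|'_\rho\le B(2p_j+1)\frac{\rho^{2p_j}}{r^{2p_j+1}},\qquad |\partial_bW|'_\rho\le \frac Br .
\]
Since $JY^3dt=-d\rho$, the middle bound implies $\int JY^3|\partial_bT|'_{\rho(t)}\,dt\le\tau_j$.

We have $\dot E=-P_{p_j}(Q(\hat W)-Q(W))$, and (\ref{Q2}) applies as long as $\|\Delta\|_{\rho(t)}\le1$. In it, $|\partial_b\Delta|'_\rho=|\partial_bE|'_\rho+|\partial_bT|'_\rho$, and the decrease of $\rho$ cancels the first of these two terms. So, almost everywhere,
\[
\frac d{dt}|\partial_bE|_{\rho(t)}\le JY^3|\partial_bT|'_\rho+\kappa\big(\|E\|_\rho+\tau_j\big),\qquad \kappa=3JY^2\Big(1+\frac Br\Big).
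\]
Here $\kappa\delta=3(r+B)/(4Y)\le3/4$. Suppose that $\|E\|_{r/2}\le\tau_j$ at the start of the interval, as is true for $j=1$. Gronwall's inequality gives
\begin{equation}
\|\Delta\|_{\rho(t)}\le\|E\|_{\rho(t)}+\tau_j\le3e^{3/4}\tau_j\le7\tau_j<1.\label{gron}
\end{equation}
By continuity, $\hat W$ exists and (\ref{gron}) holds on the whole interval.

At the end of the interval, $E$ is replaced by $P_{p_{j+1}}E$, whose derivatives have degree at most $2p_{j+1}-1$. We can therefore restore the radius:
\[
\|P_{p_{j+1}}E\|_{r/2}\le2^{2p_{j+1}-1}\|E\|_{r/4}\le2^{2p_{j+1}-1}\cdot7\tau_j=\tfrac78\tau_{j+1}.
\]
This closes the induction. The constant term is estimated by integrating (\ref{Q3}). We have obtained the main result.

\begin{theorem}
Let $W$ solve the hierarchy through order $p_1$ and satisfy (\ref{sum}). Then the descending closure exists on $[0,\beta]$, and throughout this interval
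\begin{equation}
\|\hat W-W\|_{r/4}\le4B\,4^{-p},\qquad
\frac{|\hat W_\emptyset-W_\emptyset|}{M}\le16\,\beta JY^3B\,4^{-p}.\label{main}
\end{equation}
In particular this holds for the Gibbs state whenever its cumulants are summable. The constants and the orders $p_j$ depend on the system only through $\beta J$, $r$ and $B$.
\end{theorem}

A matrix element of $D^q/Z$ is a polynomial in the coefficients $W_S$, with $S$ inside a set of at most $4q$ indices. Its error is therefore at most $C(q,r,B)4^{-p}$. An initial order $p_1=O(\log1/\epsilon)$ thus gives these elements and the free energy per orbital to accuracy $\epsilon$. Up to the value of the radius, (\ref{sum}) is also necessary for such a result: a bounded approximation satisfying (\ref{main}) forces $\|W\|_{r/4}$ to be bounded.

The theorem also gives a thermal counterpart of Nakatsuji's theorem. Take two solutions through order $p_1$ that satisfy (\ref{sum}) and have the same initial cumulants through that order. They are approximated by the same $\hat W$, so
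\begin{equation}
\|W_1-W_2\|_{r/4}\le8B\,4^{-p}.\label{stab}
\end{equation}
In particular, the usual closure of fixed order converges exponentially whenever both it and the Gibbs state satisfy (\ref{sum}).

\medskip\noindent\emph{Canonical initial values.}
At $t=0$ all determinants have equal weight, and the fixed particle number makes the higher cumulants nonzero. Put $y_j=-\xi_j\eta_j$ and $\rho=1/4$, so that $|y_j|_\rho=1/8$. For a set $\Lambda$ of $m$ orbitals, let $G_{\Lambda,k}$ be the average of $\prod_{j\in I}(1+y_j)$ over the $k$-element subsets $I\subset\Lambda$. When $\Lambda$ contains all the orbitals,
\[
W(0)=\ln\tbinom MN-\tfrac12\sum_jy_j+\ln G_{\Lambda,N}.
\]
For $k<m$ and $\nu=k/m$, counting subsets gives
\begin{align*}
G_{\Lambda,k}&=(1-\nu)G_{\Lambda\setminus j,k}+\nu(1+y_j)G_{\Lambda\setminus j,k-1},\\
G_{\Lambda,k+1}-G_{\Lambda,k}&=\frac1m\sum_{j\in\Lambda}y_jG_{\Lambda\setminus j,k}.
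\end{align*}
We claim that $|G_{\Lambda,k+1}/G_{\Lambda,k}-1|_\rho\le1/4$, by induction on $m$. The claim for $m-1$ gives $|G_{\Lambda\setminus j,k-1}/G_{\Lambda\setminus j,k}-1|_\rho\le1/3$. The first identity then gives
\[
|G_{\Lambda,k}/G_{\Lambda\setminus j,k}-1|_\rho\le\tfrac98\cdot\tfrac43-1=\tfrac12,
\qquad\text{so}\qquad |G_{\Lambda\setminus j,k}/G_{\Lambda,k}|_\rho\le2.
\]
For $k=0$ this ratio is $1$. The second identity now proves the claim for $m$.

It follows that $\partial\ln G_{\Lambda,N}/\partial y_j=\nu G_{\Lambda\setminus j,N-1}/G_{\Lambda,N}$ has norm at most $8/3$. Since $|\partial_ay_j|_\rho\le1/2$, we get $\|W(0)\|_{1/4}\le\frac12(\frac12+\frac83)<2$.

Now apply (\ref{Q1}) with $Y=12$ and $\rho(t)=\frac14-12^3Jt$. While $\rho\ge1/8$ and $\|W\|_\rho\le3$, it gives $\frac d{dt}|\partial_bW|_{\rho(t)}\le12^3J$. So $\|W\|_{\rho(t)}\le2+\frac18$ until $\rho$ reaches $1/8$. The argument is unchanged if $P_p$ is inserted or $H$ is multiplied by a phase. With (\ref{Q3}) we obtain the following.

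\begin{theorem}
Let $\beta J\le c_0:=1/(8\cdot12^3)$. For all $N$ and $M$, the canonical Gibbs state and every closure of fixed order satisfy (\ref{sum}) with $r=1/8$ and $B=3$. Hence (\ref{main}) and (\ref{stab}) hold. Moreover $Z(z)\ne0$ and $|\ln(Z(z)/Z(0))|\le2M$ for complex $z$ with $|z|J\le c_0$.
\end{theorem}

\medskip\noindent\emph{The order required by $N$-representability.}
One might hope to avoid a closure by imposing positivity, as at zero temperature. Call $D(t)$ a \emph{representable solution of order $p$} if it is a $C^1$ family of positive $N$-particle operators with $D(0)=1$ and
\begin{equation}
\Tr\big[A(\dot D+\tfrac12\{H,D\})\big]=0\quad\text{for all operators $A$ that are at most $p$-body.}\label{rep}
\end{equation}
Write $\lambda=\beta J$, $Z_0=\binom MN$, $\bar E=\Tr H/Z_0$ and $\tilde H=H-\bar E$, with traces over the $N$-particle sector. Then $\|\tilde H\|\le2MJ$. By Theorem 2, the function $\ln(\Tr e^{-z\tilde H}/Z_0)$ is bounded by $3M$ for $|z|J\le c_0$. It has a double zero at the origin, so Schwarz's lemma gives
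\begin{equation}
\Tr e^{-z\tilde H}\le Z_0\,e^{3M(zJ/c_0)^2}\qquad(z\text{ real},\ |z|J\le c_0).\label{mgf}
\end{equation}
Let $2k\le M$. Using $x^{2k}\le(2k)!\cosh x$ and $z=c_0J^{-1}\sqrt{2k/M}$, we find
\[
\mu_k:=(\Tr\tilde H^{2k}/Z_0)^{1/2k}\le CJ\sqrt{kM}.
\]

For a sufficient order, suppose $p\ge4k$. Put $\tilde D=e^{t\bar E}D$ and $m_j=\Tr(\tilde D\tilde H^j)$. Equation (\ref{rep}) gives $\dot m_j=-m_{j+1}$ for $j\le2k$. For even $j$, positivity gives $|m_{j+1}|\le2MJm_j$, and so $m_j(t)\le e^{2MJt}Z_0\mu_k^j$. If $A$ is at most $2k$-body, then (\ref{rep}) and the Cauchy--Schwarz inequality give
\[
\Big|\frac{d^k}{dt^k}\Tr(\tilde DA)\Big|
=2^{-k}\Big|\sum_i\binom ki\Tr(\tilde D\tilde H^iA\tilde H^{k-i})\Big|
\le\|A\|e^{2MJt}Z_0\mu_k^k .
\]
The lower derivatives at $t=0$ are the same as for the Gibbs operator. Taylor's formula and $\Tr e^{-\beta\tilde H}\ge Z_0$ now yield
\[
\big|\Tr[(D(\beta)-e^{-\beta H})A]\big|\le2Z\|A\|\,e^{2\lambda M}\big(C'\lambda\sqrt{M/k}\,\big)^k .
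\]
Take $k=\lceil8\lambda M/\ln(1/\lambda)\rceil$. For small $\lambda$ we have $2k\le M$, and the last bracket is at most $\lambda^{3/8}$. The right side is then at most $2Z\|A\|e^{-\lambda M}$.

For a necessary order, take a Slater determinant $\Phi$ and complete its orbitals to a basis. In a mixture of the determinants of this basis, all $p$-body expectations are fixed by those of the products of at most $p$ occupation numbers. There are $R\le(eM/p)^p$ such products, including the empty one.

By Carath\'eodory's theorem, used as in \cite{km}, some mixture $\varsigma$ of at most $R$ determinants has the same $p$-body expectations as the uniform mixture. One determinant has weight at least $1/R$, and after permuting the orbitals we may take it to be $\Phi$. Choose a smooth $\chi\ge0$ with integral $1/2$, and put
\[
D(t)=e^{-tH/2}\Big[1+\int_0^t\chi(s)\,e^{sH/2}(Z_0\varsigma-1)e^{sH/2}\,ds\Big]e^{-tH/2}.
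\]
Then $\dot D+\frac12\{H,D\}=\chi(t)(Z_0\varsigma-1)$, so (\ref{rep}) holds. If $\chi$ is supported close enough to $0$, the square bracket is at least $\frac14+Z_0\varsigma\int_0^t\chi$, so $D(t)$ is positive. Jensen's inequality gives $\Tr D(\beta)\ge(Z_0/2R)e^{-\beta\langle\Phi|H|\Phi\rangle}$. With (\ref{mgf}),
\[
\ln\frac{\Tr D(\beta)}Z\ge\beta\big(\bar E-\langle\Phi|H|\Phi\rangle\big)-\frac{3\lambda^2M}{c_0^2}-p\ln\frac{eM}p-\ln2 .
\]
If $p\le\epsilon\lambda M/(4\ln(1/\lambda))$, then $p\ln(eM/p)\le(\epsilon/4+o(1))\lambda M$ as $\lambda\to0$. The two estimates combine as follows.

\begin{theorem}
Fix $\epsilon>0$, let $\lambda=\beta J\le\lambda_0(\epsilon)$, and put $p_*=\lambda M/\ln(1/\lambda)$.
\begin{enumerate}
\item[(a)] If $p\ge4\lceil8p_*\rceil$, every representable solution of order $p$ satisfies
\[
|\Tr[(D(\beta)-e^{-\beta H})A]|\le2Z\|A\|e^{-\lambda M}
\]
for all $A$ that are at most two-body.
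\item[(b)] Suppose that some determinant has energy at most $\bar E-\epsilon JM$. If $1\le p\le\epsilon p_*/4$, some representable solution of order $p$ satisfies
\[
\ln\Tr D(\beta)\ge\ln Z+\epsilon\lambda M/2-\ln2.
\]
\end{enumerate}
\end{theorem}

The condition in (b) only asks that the Hartree--Fock energy lie extensively below the mean energy. For such systems, exact $N$-representability needs an order proportional to $M$. At the same temperatures, the closure needs an order independent of $M$.

\section{Closure of the Bloch Hierarchy in Grand Canonical Ensemble}

We now take traces over the whole Fock space and include $-\mu N$ in $H$. Then $W(0)=M\ln2$ and $W_\emptyset$ is the logarithm of the grand partition function. The proof of Theorem 1 did not use the ensemble. The high-temperature bound of Theorem 2 also carries over, since $\|W(0)\|_\rho=0$. We next establish (\ref{sum}) at arbitrary temperature in two cases.

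\medskip\noindent\emph{Weak interactions.}
Write $H=H_0+V$ with $H_0=\frac14\sum k_{ab}\gamma_a\gamma_b$, where $k$ is Hermitian and antisymmetric. Let $J_0,Q_0$ and $J_V,Q_V$ be the quantities $J,Q$ for the two parts. The free solution is $W_0=\mathrm{const}-\frac12\sum\theta_a[\tanh(tk/2)]_{ab}\theta_b$. Hence $\|W_0\|_\rho\le K\rho$, where
\[
K=\sup_{t\le\beta}\max_a\sum_b\big|[\tanh(tk/2)]_{ab}\big|.
\]
For finite-range hopping on $\mathbb Z^d$, the kernel of this analytic function of $k$ decays exponentially, so $K$ is bounded uniformly in the volume.

Let $W$ be the closure of any fixed order $p\ge1$, which includes the exact solution. The difference $U=W-W_0$ obeys
\[
\dot U=-P_p\big[Q_0(W)-Q_0(W_0)+Q_V(W)\big],\qquad U(0)=0.
\]
Put $\omega=(J_0+\beta^{-1})(K+3)$, $\rho(t)=e^{\omega(\beta-t)}$ and $Y_0=(K+3)e^{\omega\beta}$. Assume
\begin{equation}
\beta J_V(1+K)Y_0^3\,e^{\beta J_0(1+K)}<1.\label{weak}
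\end{equation}
While $\|U\|_\rho\le1$ we may take $Y=(K+3)\rho\le Y_0$, and then $J_0Y+J_VY^3\le\omega\rho=-\dot\rho$. Apply (\ref{Q2}) with $d=2$ to $Q_0$, and (\ref{Q1}) to $Q_V$. The derivative terms are absorbed, leaving
\[
\frac d{dt}|\partial_bU|_{\rho(t)}\le(1+K)\big(J_0\|U\|_\rho+J_VY_0^3\big).
\]
By (\ref{weak}) and Gronwall's inequality, $\|U\|_{\rho(t)}<1$ throughout. Thus (\ref{sum}) holds with $r=1$ and $B=K+1$.

\medskip\noindent\emph{Chains at arbitrary coupling.}
Consider an open chain of $L$ sites with $m$ orbitals each, the indices being ordered along the chain. Let $H=\sum_xH_{x,x+1}$ with even terms of norm at most $J'$. Any finite range reduces to this case by grouping sites, and we do not assume translation invariance. We absorb $t$ into $H$. The constants $C,c>0$ below depend only on $m$ and $\beta J'$.

For an interval $I$, let $\mathcal A_I$ be the algebra generated by its $\gamma_a$, and let $H_I$ be the sum of the terms inside $I$. Let $\Gamma_I$ be $e^{-H_I}$ divided by its normalized trace, and let $\omega_I$ be the corresponding state. A subscript $x$ stands for the interval $[x,L]$. For $x<y$ put $I=[x,y-1]$ and $\ell=y-x$. We use two published facts.
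\begin{enumerate}
\item[(i)] Araki's estimate \cite{araki}, in the form of \cite[Sec.~3]{bcp}. The operator $\mathcal E=\Gamma_I^{-1}\Gamma_y^{-1}\Gamma_x$ is a sum $\sum_{i\ge0}\mathcal E_i$, where $\mathcal E_i$ is even and supported in $[y-1-i,y+i]\cap[x,L]$. For every $s>0$ one has $\|\mathcal E_i\|\le C_se^{-si}$.
\item[(ii)] Clustering. If $A$ and $A'$ are supported on subintervals of $I$ at distance $l$, then $|\omega_I(AA')-\omega_I(A)\omega_I(A')|\le Ce^{-cl}\|A\|\|A'\|$. For even operators this is \cite[Cor.~I.2]{bc}, and for odd operators it is due to Hastings \cite{has}. For opposite parities both terms vanish.
\end{enumerate}
The results of \cite{araki,bcp,bc} are stated for spins. They apply here because the Jordan--Wigner map preserves the support of an even operator on an interval. Fact (ii) concerns two operators, whereas (\ref{sum}) concerns all orders at once. We pass from one to the other with a transfer map of Araki's type.

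Let $\mathbb E_y$ be the trace-preserving conditional expectation onto $\mathcal A_y$. It deletes every monomial $\gamma_S$ with an index to the left of site $y$. For $A\in\mathcal A_x$ define
\[
T_{xy}A=\Gamma_y^{-1}\mathbb E_y(\Gamma_xA)=\Pi(\mathcal EA),\qquad \Pi(A):=\mathbb E_y(\Gamma_I^{1/2}A\Gamma_I^{1/2}).
\]
The two expressions agree because $\Gamma_I$ is even and commutes with $\mathcal A_y$. The map $\Pi$ is a contraction, and $\Pi(AA')=\omega_I(A)A'$ for $A\in\mathcal A_I$ and $A'\in\mathcal A_y$. The maps $T_{xy}$ preserve parity and satisfy
\begin{equation}
T_{yz}T_{xy}=T_{xz},\qquad \omega_x(AA')=\omega_y\big((T_{xy}A)A'\big)\quad(A'\in\mathcal A_y).\label{tr}
\end{equation}
On $\mathcal A_x$ we use the norm
\[
\nn A=\inf\Big\{\sum_{j\ge0}e^j\|A_j\|:\ A=\sum_jA_j,\ A_j\in\mathcal A_{[x,x+j]}\Big\}.
\]
The support of $\Pi(\mathcal E_iA_j)$ extends at most $\max(i,j-\ell)$ sites beyond $y$. Its norm in $\mathcal A_y$ therefore satisfies
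\[
\nn{\Pi(\mathcal E_iA_j)}\le e^{i+\max(j-\ell,0)}\|\mathcal E_i\|\,\|A_j\|.
\]
By (i), $\nn{T_{xy}A}\le C\nn A$. For a nearly optimal decomposition, the terms with $i>\ell/4$ or $j>\ell/4$ contribute at most $Ce^{-\ell/4}\nn A$.

In the remaining terms, expand $\mathcal E_i$ into monomials $\gamma_S\gamma_{S'}$, with $S$ to the left of $y$ and $S'$ in $[y,L]$. There are at most $4^{m(2i+2)}$ of them, with coefficients bounded by $\|\mathcal E_i\|$. Split $A_j$ by parity. For each part,
\[
\Pi(\gamma_S\gamma_{S'}A_j)=\pm\,\omega_I(\gamma_SA_j)\gamma_{S'},
\]
with the plus sign for the even part. The supports of $A_j$ and $\gamma_S$ are at least $\ell/2-1$ apart. So (ii) lets us replace this expression by $\omega_I(A_j)\Pi(\gamma_S\gamma_{S'})$, and (i) makes the errors summable over $i$. Thus
\[
\nn{T_{xy}A-\alpha\,T_{xy}1}\le Ce^{-c\ell}\nn A,\qquad \alpha=\sum_{j\le\ell/4}\omega_I(A_j).
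\]
Applying $\omega_y$ and (\ref{tr}) shows that $|\alpha-\omega_x(A)|\le Ce^{-c\ell}\nn A$.

Put $h_1=1$ and $h_x=T_{1x}1$. Then $\nn{h_x}\le C$, $\omega_x(h_x)=1$ and $T_{xy}h_x=h_y$. Using the last two estimates on $A-\omega_x(A)h_x$, we arrive at
\begin{equation}
T_{xy}A=\omega_x(A)h_y+R_{xy}A,\qquad \nn{R_{xy}A}\le Ce^{-c(y-x)}\nn A.\label{gap}
\end{equation}

Now write $\gamma_S=A^{(1)}\cdots A^{(k)}$, with monomials $A^{(i)}$ on sites $x_1<\dots<x_k$. Let $\mathcal M_i$ be right multiplication by $A^{(i)}$, which does not increase $\nn\cdot$. By (\ref{tr}),
\[
\omega_1(\gamma_S)=\omega_{x_k}\big(\mathcal M_kT_{x_{k-1}x_k}\cdots\mathcal M_2T_{x_1x_2}\mathcal M_1h_{x_1}\big).
\]
Let $b_S$ be the same expression with each $T$ replaced by $R$; this is a Boolean cumulant. It vanishes for odd $|S|$, and $|b_S|\le C^{|S|}e^{-c(x_k-x_1)}$. Inserting (\ref{gap}) expresses $\omega_1(\gamma_S)$ as a sum over divisions of $x_1,\dots,x_k$ into consecutive blocks, with one factor $b$ for each block.

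For even $|S|$ we have $\gamma_S^\dagger=(-1)^{|S|/2}\gamma_S$, and this sign factorizes over the blocks. Consequently $F/F_\emptyset=\mathcal Z_{[1,L]}$, where for a set of sites $\Lambda$
\[
\mathcal Z_\Lambda=\sum_{\text{disjoint intervals }I_1,I_2,\dots\subset\Lambda}\ \prod_i\zeta(I_i),\qquad
\zeta(I)=\sum_{S\text{ spanning }I}(-1)^{|S|/2}b_S\theta_S .
\]
Here $S$ spans $I$ if its first and last sites are the endpoints of $I$. The $\zeta(I)$ are even, so they commute, and
\[
|\zeta(I)|_r\le e^{-c(|I|-1)}\big[(1+Cr)^{2m|I|}-1\big].
\]
We may therefore fix $r\le1$, depending only on $C$, $c$ and $m$, such that
\[
\sum_{I\ni x}|\zeta(I)|_r\,e^{c|I|/2}\le1-e^{-c/2}\qquad\text{for every site }x.
\]

We finish with Dobrushin's induction \cite{dob}. We claim that $|\mathcal Z_{\Lambda\setminus x}/\mathcal Z_\Lambda|_r\le e^{c/2}$ for $x\in\Lambda$. Indeed,
\[
\frac{\mathcal Z_\Lambda}{\mathcal Z_{\Lambda\setminus x}}=1+\sum_{x\in I\subset\Lambda}\zeta(I)\frac{\mathcal Z_{\Lambda\setminus I}}{\mathcal Z_{\Lambda\setminus x}},
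\]
and the claim for smaller sets bounds the sum by $1-e^{-c/2}$. Finally, if the index $a$ belongs to site $x$ and $\Lambda=[1,L]$, then
\[
\partial_aW=\sum_{I\ni x}(\partial_a\zeta(I))\,\frac{\mathcal Z_{\Lambda\setminus I}}{\mathcal Z_\Lambda}.
\]
Hence $\|W\|_r\le1/r$, uniformly in $L$ and in $t\le\beta$. We collect the results of this section.

\begin{theorem}
In the grand canonical ensemble, (\ref{sum}) holds in each of the following cases:
\begin{enumerate}
\item[(a)] any Hamiltonian with $\beta J\le c_0$, with $r=1/8$ and $B=3$;
\item[(b)] any temperature and any interaction satisfying (\ref{weak}), with $r=1$ and $B=K+1$;
\item[(c)] any finite-range open chain, at any temperature and any coupling, with $r$ and $B=1/r$ depending only on $m$ and $\beta J'$.
\end{enumerate}
In all three cases the descending closure obeys (\ref{main}). In cases (a) and (b) the closure of fixed order also converges exponentially, by (\ref{stab}).
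\end{theorem}

\section{Summary and Discussions}

For fermions, the hierarchy (\ref{hier}) can be closed at an order that depends on the accuracy and not on the size of the system. The closure converges on any temperature interval over which the cumulants remain summable. This includes strongly coupled systems, such as the Hubbard chain at every value of the interaction and every positive temperature. Summability also takes over the role that $N$-representability plays in Nakatsuji's theorem. It makes the truncated hierarchy determine the reduced density operators with an exponentially small error, whereas $N$-representability can leave an extensive error until the order is proportional to $M$.

The results have definite limits. The constants are crude, the initial order grows exponentially with $\beta/\delta$, and the closed system has up to $O(M^{2p_1})$ unknowns. We therefore claim no speed advantage over the algorithms of \cite{hms,chen,ks}. For strongly coupled chains we have proved convergence of the descending closure only, and we do not know whether the closure of fixed order stays bounded there. For the canonical ensemble, Theorem 1 applies at any temperature, but we have verified its hypothesis only at high temperature. Bosons and infinite bases would need different estimates, because (\ref{Q1}) and (\ref{Q2}) rely on the boundedness of Grassmann differentiation and on a finite $J$.

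\begin{thebibliography}{99}
\bibitem{ws} L. Wei and C. C. Sun, arXiv:cond-mat/0306306 (2003).
\bibitem{nak} H. Nakatsuji, Phys. Rev. A 14, 41 (1976).
\bibitem{val} C. Valdemoro, Phys. Rev. A 45, 4462 (1992).
\bibitem{ny} H. Nakatsuji and K. Yasuda, Phys. Rev. Lett. 76, 1039 (1996).
\bibitem{maz} D. A. Mazziotti, Chem. Phys. Lett. 289, 419 (1998).
\bibitem{smm} G. Sanyal, S. H. Mandal and D. Mukherjee, Chem. Phys. Lett. 192, 55 (1992).
\bibitem{hhs} G. Harsha, T. M. Henderson and G. E. Scuseria, arXiv:1907.11286 (2019).
\bibitem{nb} M. Nooijen and S. Bao, arXiv:2109.12228 (2021).
\bibitem{lp} J. Lukkarinen and S. Pirnes, arXiv:2610.31374 (2026).
\bibitem{hms} A. Harrow, S. Mehraban and M. Soleimanifar, arXiv:1910.09071 (2019).
\bibitem{chen} H. Chen et al., arXiv:2512.12010 (2025).
\bibitem{ks} T. Kuwahara and K. Saito, arXiv:1807.08424 (2018).
\bibitem{ffs} H. Fawzi, O. Fawzi and S. O. Scalet, Nat. Commun. 15, 7394 (2024).
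\bibitem{nis} T. Nishida, J. Differential Geom. 12, 629 (1977).
\bibitem{bk} D. C. Brydges and T. Kennedy, J. Stat. Phys. 48, 19 (1987).
\bibitem{hen} P. Henrici, SIAM J. Numer. Anal. 3, 67 (1966).
\bibitem{km} D. Koller and N. Megiddo, SIAM J. Discrete Math. 7, 260 (1994).
\bibitem{araki} H. Araki, Commun. Math. Phys. 14, 120 (1969).
\bibitem{bcp} A. Bluhm, \'A. Capel and A. P\'erez-Hern\'andez, Quantum 6, 650 (2022).
\bibitem{bc} T. Bergamaschi and C.-F. Chen, arXiv:2510.08533 (2025).
\bibitem{has} M. B. Hastings, Phys. Rev. Lett. 93, 126402 (2004).
\bibitem{dob} R. L. Dobrushin, Amer. Math. Soc. Transl. Ser. 2, 177, 59 (1996).
\end{thebibliography}
\end{document}
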